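\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\RM}{RM}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Null Sets and Divisible Codes of Maximum Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a binary linear code of length $n$ whose weights are all divisible by $2^e$, where $e\ge2$, has dimension at most $(e+2)n/2^{e+1}$. For $e\ge3$, equality holds only for direct sums of copies of the Reed--Muller code $\RM(1,e+1)$. In particular, triply even codes have rate at most $5/16$. This settles a problem studied by Liu, who obtained the bound under an additional hypothesis on the weights, and it improves the estimate given by Ward's divisible code bound by a factor that tends to $2$. The proof replaces the code by a point set with vanishing moments. Powers of a generic codeword lift this set to configurations with zero Gram matrix, whose ranks bound the dimension. As an application, we obtain an asymptotically sharp rate bound for divisible codes over every finite field of characteristic $2$.
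\end{abstract}

\section{Introduction}

A linear code is \emph{$\Delta$-divisible} if the weight of every codeword is a multiple of $\Delta$. Ward \cite{Ward81} began the systematic study of these codes; see \cite{Ward01,Kurz21} for surveys. They occur among self-dual codes and Griesmer codes and in the theory of partial spreads. The $8$-divisible binary codes, called \emph{triply even}, arise in the study of framed vertex operator algebras \cite{BM12}. A basic question is to find the largest dimension $k_q(n,\Delta)$ of a $\Delta$-divisible code of length $n$ over $\F_q$. In the binary case, an odd factor of $\Delta$ only causes coordinates to be repeated \cite{Ward81}, so the question concerns $\Delta=2^e$.

For $e\le2$ the answer is classical. The even-weight code is optimal for $e=1$. For $e=2$, a divisible code is self-orthogonal, so its rate is at most $1/2$, and doubly even self-dual codes attain this rate. For $e\ge3$, Ward's divisible code bound \cite{Ward92} and the direct sums of copies of $\RM(1,e+1)$ give
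\begin{equation}\label{eq:known}
(e+2)\Bigl\lfloor\frac{n}{2^{e+1}}\Bigr\rfloor\ \le\ k_2(n,2^e)\ \le\ (e+1)\Bigl\lfloor\frac{n}{2^{e}}\Bigr\rfloor .
\end{equation}
Liu \cite{Liu06,Liu10} proved that these direct sums are optimal, and uniquely so, under the hypothesis that a certain nonzero weight occurs. The hypothesis was verified there for $e=3$ and short lengths. Betsumiya and Munemasa \cite{BM12} classified the maximal triply even codes of length $48$, where the largest dimension is $15$.

As far as we know, the unconditional statement has remained open for every $e\ge3$. The ratio of the two sides of \eqref{eq:known} approaches $2$ when $e$ and $n/2^e$ are large. Kneser's theorem for products of codes \cite{MZ15} does not close this gap, since it gives only a linear growth of the powers of a code, whereas exponential growth is needed. The recent proofs of Ward's conjecture on Griesmer codes \cite{Zhang26,DZ26} address a different question, namely which divisors an optimal code must have.

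We phrase our rank bounds in the language of Ishizuka and Kamio \cite{IK26} for LCD codes. They regard a code as a set of points and use that the Gram matrix of the set is additive, vanishes on highly structured sets, and has rank controlled by the number of points. For a divisible code the Gram matrix is zero, and this alone gives only the rate bound $1/2$. We show that the same point set has many liftings to larger spaces whose Gram matrices are still zero. Together, the resulting rank bounds give the exact answer.

\paragraph{Our Contribution.}
We call a subset of $\F_2^m$ \emph{$e$-null} if every polynomial of degree at most $e$ sums to zero over it. The results are as follows.
\begin{enumerate}
\item \emph{Structure theorem for null sets}: For $e\ge2$, an $e$-null set of $n$ points has affine rank at most $(e+2)n/2^{e+1}$ (Theorem~\ref{thm:null}). For $e\ge3$, the extremal sets are the unions of independent $(e+1)$-flats (Theorem~\ref{thm:equality}).
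\item \emph{Maximum dimension of binary divisible codes}: For $e\ge2$ and every $n$, we have $k_2(n,2^e)\le(e+2)n/2^{e+1}$. For $e\ge3$, only direct sums of copies of $\RM(1,e+1)$ attain this bound (Theorem~\ref{thm:codes}). This determines the maximum rate for every binary divisor that is a multiple of $4$ (Corollary~\ref{cor:all}).
\item \emph{Larger fields}: For $q=2^f$, we determine the maximum rate of $q^j$-divisible codes over $\F_q$ up to a factor $1+1/(f(j+1))$ (Proposition~\ref{prop:q}).
\end{enumerate}

Some of our tools have familiar precedents. Differentiating a linear relation with respect to generic parameters is the idea behind Terracini's lemma, and our use of it was suggested by Lov\'asz's theorem on generic hyperplane sections \cite{Lovasz77}. Estimating a power through the binary digits of its exponent is standard in divisibility theory \cite{Ward01}. The stabilizer algebra in the proof of Theorem~\ref{thm:equality} is the one used in \cite{MZ15}. The main new step is the doubling lemma, Lemma~\ref{lem:double}.

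\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and relates divisible codes to null sets and Gram matrices. Section~\ref{sec:gram} proves the doubling lemma and the structure theorem. Section~\ref{sec:det} deduces the results on binary codes. Section~\ref{sec:q} treats larger fields, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Codes and Divisible Codes}

All codes are linear, and they are binary except in Section~\ref{sec:q}. Zero coordinates and repeated coordinates are allowed. We write $\wt(w)$ for the Hamming weight and $\RM(r,m)$ for the Reed--Muller code of order $r$ and length $2^m$. The code $\RM(1,e+1)$ has dimension $e+2$ and weights $0$, $2^e$ and $2^{e+1}$.

Vectors over any field are multiplied coordinatewise, and $\one$ is the all-one vector. We put $\langle x,y\rangle=\sum_p x_py_p$, so that $\langle x,y\rangle=\langle\one,xy\rangle$. For subspaces $X$ and $Y$, the span of all products $xy$ with $x\in X$ and $y\in Y$ is denoted by $XY$.

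The next lemma is well known, and we recall its short proof.

\begin{lemma}\label{lem:products}
Let $D$ be a $2^e$-divisible code and let $w_1,\dots,w_j\in D$, where $1\le j\le e$. Then $\wt(w_1\cdots w_j)$ is even.
\end{lemma}

\begin{proof}
We have
\[
\wt(w_1+\dots+w_j)=\sum_{\emptyset\ne I\subseteq\{1,\dots,j\}}(-2)^{|I|-1}\wt\Bigl(\prod_{i\in I}w_i\Bigr).
\]
By induction on $j$, it follows that $2^e$ divides $2^{j-1}\wt(w_1\cdots w_j)$.
\end{proof}

\begin{lemma}[\cite{Ward81}]\label{lem:odd}
Let $b$ be odd. After its zero coordinates are deleted, a $b$-divisible binary code is equivalent to the $b$-fold repetition of a binary code.
\end{lemma}

\subsection{Null Sets}

\begin{definition}
A set $S\subseteq\F_2^m$ is \emph{$e$-null} if $\sum_{p\in S}f(p)=0$ for every polynomial $f$ over $\F_2$ of degree at most $e$, constants included. For nonempty $S$, let $C(S)\subseteq\F_2^S$ be the code formed by the restrictions of the affine functions to $S$. Its dimension is the \emph{affine rank} of $S$.
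\end{definition}

The affine rank is one more than the dimension of the affine span. The code $C(S)$ contains $\one$ and separates the points of $S$. The set $S$ is $e$-null exactly when every product of $e$ words of $C(S)$ has even weight.

The dual of $\RM(e,m)$ is $\RM(m-e-1,m)$, so the $e$-null sets are the supports of the words of the latter code. The description of its minimum weight words gives the following.

\begin{lemma}[{\cite[Chapter~13]{MS77}}]\label{lem:flat}
A nonempty $e$-null set has at least $2^{e+1}$ points. If it has exactly $2^{e+1}$ points, then it is an affine flat of dimension $e+1$.
\end{lemma}

\subsection{Connection Between Null Sets and Codes}

\begin{proposition}\label{prop:reduce}
Let $e\ge1$, and let $D$ be a $2^e$-divisible code of length $n$ and dimension $k$, with a fixed $k\times n$ generator matrix. Let $S_0\subseteq\F_2^k$ be the set of nonzero vectors that occur an odd number of times as a column. Put $n_0=|S_0|$ and $k_0=\dim\operatorname{span}(S_0)$. Then the following hold.
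\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $n_0$ is even, then $S_0$ is $e$-null. If $n_0$ is odd, then $S_0\cup\{0\}$ is $e$-null.
\item There is a $2^{e-1}$-divisible code of dimension $k-k_0$ and length at most $(n-n_0)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:products}, every monomial of degree between $1$ and $e$ sums to zero over the columns. Zero columns and pairs of equal columns contribute nothing, so the monomial sums to zero over $S_0$ and over $S_0\cup\{0\}$. The constant $1$ sums to zero over whichever of these two sets has even size.

(2) The linear functionals that vanish on $S_0$ form a subcode of $D$ of dimension $k-k_0$. Its support consists of the columns outside $\operatorname{span}(S_0)$. There are at most $n-n_0$ such columns, and each occurs with even multiplicity. Keeping half of the copies of each of them halves all weights of the subcode and preserves its dimension.
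\end{proof}

\subsection{The Gram Matrix}

Let $K$ be a field and let $X$ be a subspace of $K^n$ with generator matrix $G$. Following \cite{IK26}, we view the columns $x_1,\dots,x_n$ of $G$ as a configuration of points and consider its Gram matrix
\[
U=GG^T=\sum_{p=1}^n x_px_p^T .
\]
This matrix is zero exactly when $X$ is self-orthogonal. We need a lower bound on its rank.

\begin{lemma}[Rank Bound]\label{lem:rank}
We have $\rank(U)\ge2\dim X-n$. In particular, $\dim X\le n/2$ if $U=0$.
\end{lemma}

\begin{proof}
The kernel of $U$ is isomorphic to $X\cap X^\perp$, which has dimension at most $n-\dim X$.
\end{proof}

\section{The Gram Matrix and Null Sets}\label{sec:gram}

Throughout this section, $e\ge2$ and $\Delta=2^e$. We fix a nonempty $e$-null set $S$ with $n$ points and affine rank $k$, and we write $C=C(S)$.

\subsection{Powers of a Generic Codeword}

Let $u_1,\dots,u_k$ be a basis of $C$, let $\xi_1,\dots,\xi_k$ be indeterminates, and put
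\[
K=\F_2(\xi_1,\dots,\xi_k),\qquad c=\xi_1u_1+\dots+\xi_ku_k\in K^S .
\]
The coordinates $c_p$ are nonzero because $\one\in C$. They are pairwise distinct because $C$ separates points. From now on, spans and dimensions are taken over $K$. Let $C_K$ be the span of $C$, and let $P_j$ be the span of all products of $j$ words of $C$, with $P_0=K\one$. Then $P_j\subseteq P_{j+1}$ and $P_iP_j=P_{i+j}$. Since $S$ is $e$-null, we have $P_e\subseteq\one^\perp$.

For a subspace $X\subseteq K^S$, let $X^{[2]}$ be the span of $\{x^2:x\in X\}$. Squaring is additive, so the squares of any spanning set of $X$ span $X^{[2]}$. Squaring the entries of a matrix squares its minors, so $\dim X^{[2]}=\dim X$.

\begin{definition}
For $s\ge1$, put
\begin{align*}
V_s&=C_K+cC_K+\dots+c^{s-1}C_K, & a(s)&=\dim V_s,\\
H_s&=C_K+c^2C_K+\dots+c^{2s-2}C_K, & \Gamma_s&=\{g\in H_s: cg\in H_s\}.
\end{align*}
\end{definition}

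Thus $a(s)$ is the rank of the configuration obtained by lifting each column $x_p$ of a generator matrix of $C$ to $(x_p,c_px_p,\dots,c_p^{s-1}x_p)$. In particular, $a(1)=k$.

Since $u_i^2=u_i$, we have $H_s=V_s^{[2]}$, and hence $\dim H_s=a(s)$. We also have $V_{2s}=H_s+cH_s$ and $c\Gamma_s=H_s\cap cH_s$. Multiplication by $c$ is invertible, so
\begin{equation}\label{eq:gamma}
\dim\Gamma_s=2a(s)-a(2s).
\end{equation}
Thus $\Gamma_s$ measures how far the rank falls short of doubling from $V_s$ to $V_{2s}$.

\begin{lemma}\label{lem:powers}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $j\ge0$ and $0\le i\le2^{j+1}-2$, then $c^i\in P_j$. In particular, $\one,c,c^2\in C_K$.
\item For $j\ge1$, we have $V_{2^j-1}\subseteq P_j$. In particular, $V_{\Delta-1}\subseteq\one^\perp$.
\item We have $a(\Delta/4)\le n/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every $r\ge0$, we have $c^{2^r}=\sum_b\xi_b^{2^r}u_b\in C_K$. An integer $i$ in the stated range has at most $j$ ones in its binary expansion.

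(2) By (1), we have $c^i\in P_{j-1}$ for $i\le2^j-2$.

(3) The space $V_{\Delta/4}V_{\Delta/4}$ is spanned by vectors $c^iuu'$ with $u,u'\in C$ and $i\le2^{e-1}-2$. They lie in $P_e$ by (1). Hence $V_{\Delta/4}$ has zero Gram matrix, and Lemma~\ref{lem:rank} applies.
\end{proof}

The next lemma uses that $c$ is generic.

\begin{lemma}\label{lem:derivative}
For every $s\ge1$, we have $\Gamma_sC_K\subseteq V_{2s}$ and $\Gamma_s^{[2]}C_K\subseteq H_{2s}$.
\end{lemma}

\begin{proof}
Let $\partial_b=\partial/\partial\xi_b$ act coordinatewise on $K^S$. In characteristic $2$, it annihilates the vectors $c^{2i}u$ with $u\in C$. Since $H_s$ is spanned by such vectors, $\partial_bH_s\subseteq H_s$. For $g\in\Gamma_s$, both $g$ and $cg$ lie in $H_s$, and $\partial_bc=u_b$. Therefore
\[
gu_b=\partial_b(cg)+c\,\partial_bg\in H_s+cH_s=V_{2s}.
\]
Squaring gives $g^2u_b=(gu_b)^2\in V_{2s}^{[2]}=H_{2s}$.
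\end{proof}

\subsection{Doubling and the Gram Matrix}

We first select a convenient information set for $V_\Delta$.

\begin{lemma}\label{lem:info}
There is a subset $T\subseteq S$ with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The restriction map $V_\Delta\to K^T$ is bijective.
\item For every $p\in T$, some $\lambda\in V_{\Delta-1}^\perp$ is supported in $T$ and has $\lambda_p\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $T$ \emph{good} if it satisfies (2) and the map in (1) is injective. The set $S$ is good, since $\one\in V_{\Delta-1}^\perp$ by Lemma~\ref{lem:powers}(2). Let $T$ be a good set of minimum size, and suppose that the map in (1) is not surjective. Then there is a nonzero $\mu\in V_\Delta^\perp$ supported in $T$. Choose $r\in T$ with $\mu_r\ne0$, and put $T'=T\setminus\{r\}$. We show that $T'$ is good, which is a contradiction.

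If $v\in V_\Delta$ vanishes on $T'$, then $0=\langle\mu,v\rangle=\mu_rv_r$. So $v$ vanishes on $T$, and hence $v=0$.

Now let $p\in T'$. If $\mu_p\ne0$, take $\lambda=(c-c_r\one)\mu$. This vector is supported in $T'$, and $\lambda_p\ne0$ because $c_p\ne c_r$. It is orthogonal to $V_{\Delta-1}$ because $(c-c_r\one)V_{\Delta-1}\subseteq V_\Delta$. If $\mu_p=0$, take a vector $\lambda$ given by (2) for $T$ and $p$. Then $\lambda-(\lambda_r/\mu_r)\mu$ lies in $V_{\Delta-1}^\perp$, is supported in $T'$, and is nonzero at $p$.
\end{proof}

\begin{lemma}[Doubling]\label{lem:double}
Let $1\le s\le\Delta/4$, and let $Y$ be a subspace of $\Gamma_s$. Then $Y^{[2]}+cY^{[2]}$ is a subspace of $\Gamma_{2s}$ of dimension $2\dim Y$.
\end{lemma}

\begin{proof}
Let $x\in Y^{[2]}$. By Lemma~\ref{lem:derivative}, we have $xC_K\subseteq H_{2s}$. Since $\one,c,c^2\in C_K$, the vectors $x$, $cx$ and $c^2x$ lie in $H_{2s}$. Hence $x$ and $cx$ lie in $\Gamma_{2s}$.

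It remains to show that the sum is direct. Suppose that both $x$ and $cx$ lie in $Y^{[2]}$. Then $xC_K$ and $cxC_K$ are contained in $H_{2s}$. Multiplying by $c^{2i}$ for $0\le i<\Delta/2$, we obtain
\begin{equation}\label{eq:conductor}
xV_\Delta\subseteq H_{2s+\Delta/2-1}\subseteq H_{\Delta-1}.
\end{equation}

Let $T$ be as in Lemma~\ref{lem:info}, and let $p\in T$. Choose $\lambda$ as in part (2) of that lemma. By part (1), there is $v\in V_\Delta$ with $v_p=1$ that vanishes on $T\setminus\{p\}$. For $w\in V_{\Delta-1}$, we have $\langle\lambda^2,w^2\rangle=\langle\lambda,w\rangle^2=0$, so $\lambda^2$ is orthogonal to $H_{\Delta-1}$. By \eqref{eq:conductor},
\[
0=\langle\lambda^2,xv\rangle=\lambda_p^2x_p .
\]
Thus $x$ vanishes on $T$. Since $x\in H_{2s}\subseteq V_{4s}\subseteq V_\Delta$, it follows that $x=0$.
\end{proof}

Repeated doubling turns $\Gamma_s$ into a much larger space whose Gram matrix is zero.

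\begin{proposition}\label{prop:loss}
If $s=2^j$ with $0\le j\le e-2$, then $\dim\Gamma_s\le sn/\Delta$.
\end{proposition}

\begin{proof}
Put $\ell=e-1-j\ge1$. Define $Y_0=\Gamma_s$ and $Y_{i+1}=Y_i^{[2]}+cY_i^{[2]}$ for $0\le i<\ell$. For these $i$ we have $2^is\le\Delta/4$. Hence Lemma~\ref{lem:double} shows inductively that $Y_i\subseteq\Gamma_{2^is}$ and
\[
\dim Y_\ell=2^\ell\dim\Gamma_s .
\]
By construction, $Y_\ell$ is spanned by the vectors $c^ig^{2^\ell}$ with $g\in\Gamma_s$ and $0\le i<2^\ell$.

We claim that $Y_\ell$ has zero Gram matrix. The inner product of two of the spanning vectors has the form $\langle c^i,(gg')^{2^\ell}\rangle$ with $g,g'\in\Gamma_s$ and $i\le2^{\ell+1}-2$. By Lemma~\ref{lem:powers}(1), the vector $c^i$ is a linear combination of products $w=w_1\cdots w_\ell$ of words of $C$. Each such $w$ has entries in $\F_2$, so
\[
\langle w,(gg')^{2^\ell}\rangle=\langle\one,gg'w\rangle^{2^\ell}.
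\]
Applying Lemma~\ref{lem:derivative} twice and then Lemma~\ref{lem:powers}(2), we get
\[
gg'w_1\in gV_{2s}=\sum_{r<2s}c^rgC_K\subseteq V_{4s-1}\subseteq P_{j+2}.
\]
Therefore $gg'w\in P_{j+2+\ell-1}=P_e\subseteq\one^\perp$, which proves the claim.

Lemma~\ref{lem:rank} now gives $2^\ell\dim\Gamma_s\le n/2$, and $2^{\ell+1}=\Delta/s$.
\end{proof}

\subsection{Structure Theorem}

\begin{theorem}[Affine Rank of Null Sets]\label{thm:null}
Let $e\ge2$. A nonempty $e$-null set with $n$ points has affine rank
\[
k\le\frac{(e+2)\,n}{2^{e+1}} .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:gamma}, we have $a(s)/s-a(2s)/(2s)=\dim\Gamma_s/(2s)$. Summing over $s=2^j$ with $0\le j\le e-3$ gives
\begin{equation}\label{eq:telescope}
k=a(1)=\sum_{j=0}^{e-3}\frac{\dim\Gamma_{2^j}}{2^{j+1}}+\frac{a(\Delta/4)}{\Delta/4},
\end{equation}
where the sum is empty if $e=2$. By Proposition~\ref{prop:loss}, each of its $e-2$ terms is at most $n/(2\Delta)$. By Lemma~\ref{lem:powers}(3), the last term is at most $4n/(2\Delta)$.
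\end{proof}

\begin{remark}
For $S=\F_2^{e+1}$, the space $C_K$ has basis $\one,c,c^2,c^4,\dots,c^{\Delta}$, and the powers $c^i$ with $0\le i<2\Delta$ form a basis of $K^S$. Counting exponents gives $a(2^j)=2^j(e+2-j)$ for $0\le j\le e$. Hence every estimate applied to \eqref{eq:telescope} is an equality for this set.
\end{remark}

\begin{theorem}[Structure of Extremal Null Sets]\label{thm:equality}
Let $e\ge3$, and suppose that equality holds in Theorem~\ref{thm:null}. Then $S$ is a disjoint union of flats $S_1,\dots,S_t$ of dimension $e+1$, and
\[
C(S)=C(S_1)\oplus\dots\oplus C(S_t).
\]
\end{theorem}

\begin{proof}
Put $t=n/(2\Delta)$, which is not yet known to be an integer, and put $Z=\Gamma_1$. Since $e\ge3$, the term $j=0$ occurs in \eqref{eq:telescope}, so equality forces $\dim Z=2t$. Proposition~\ref{prop:loss} also gives $\dim\Gamma_2\le4t$.

We first bound the dimension of $Z+cZ$. For $z\in Z$, both $z$ and $cz$ lie in $C_K$, so both $cz$ and $c^2z$ lie in $H_2$. Hence $Z+cZ$ lies in the kernel of the surjective map
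\[
C_K\longrightarrow V_3/H_2,\qquad g\longmapsto cg+H_2 .
\]
This kernel has dimension $a(1)+a(2)-a(3)$. Multiplication by $c$ maps $V_3/V_2$ onto $V_4/V_3$, so $2a(3)\ge a(2)+a(4)$. Using \eqref{eq:gamma}, we obtain
\[
\dim(Z+cZ)\le a(1)+\frac{a(2)-a(4)}{2}=\frac{\dim\Gamma_1+\dim\Gamma_2}{2}\le3t .
\]
Consequently $Z'=\{z\in Z:cz\in Z\}$ has dimension $2\dim Z-\dim(Z+cZ)\ge t$.

Let $\mathcal{A}=\{z\in K^S:zV_2\subseteq V_2\}$. For $z\in Z'$, Lemma~\ref{lem:derivative} shows that $zC_K$ and $czC_K$ lie in $V_2$. Thus $Z'\subseteq\mathcal{A}$. Since $\mathcal{A}$ is a subalgebra of $K^S$ containing $\one$, it is spanned by the indicator vectors $\one_{S_i}$ of a partition of $S$ into nonempty sets $S_1,\dots,S_r$. Here $r=\dim\mathcal{A}\ge t$.

Next we show that each $S_i$ is $e$-null. The space $V_{\Delta-1}=\sum_{j\le\Delta-3}c^jV_2$ is stable under $\mathcal{A}$, and it contains $c^{\Delta-1}=c^{\Delta-2}c$. By Lemma~\ref{lem:powers}(2), we get $\langle\one_{S_i},c^{\Delta-1}\rangle=0$. Expanding $c^{\Delta-1}=c\,c^2\cdots c^{2^{e-1}}$ gives
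\[
\sum_{b_1,\dots,b_e}\xi_{b_1}\xi_{b_2}^2\cdots\xi_{b_e}^{2^{e-1}}\,\langle\one_{S_i},u_{b_1}\cdots u_{b_e}\rangle=0 .
\]
By the uniqueness of binary expansions, different tuples $(b_1,\dots,b_e)$ give different monomials. So every coefficient vanishes, and $S_i$ is $e$-null.

Lemma~\ref{lem:flat} now gives $|S_i|\ge2\Delta$, and hence $r\le t$. Therefore $r=t$, and each $S_i$ has exactly $2\Delta$ points and is a flat of dimension $e+1$. Finally, $C(S)$ is contained in $\bigoplus_iC(S_i)$, and both codes have dimension $(e+2)t$.
\end{proof}

\section{Determination of $k_2(n,\Delta)$}\label{sec:det}

\subsection{Nonexistence Theorem}

\begin{theorem}[Maximum Dimension of Binary Divisible Codes]\label{thm:codes}
Let $e\ge2$, and let $D$ be a $2^e$-divisible binary code of length $n\ge1$ and dimension $k$. Then
\[
k\le\frac{(e+2)\,n}{2^{e+1}} .
\]
For $e\ge3$, equality holds if and only if $D$ is equivalent to a direct sum of copies of $\RM(1,e+1)$.
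\end{theorem}

\begin{proof}
Put $\rho_e=(e+2)/2^{e+1}$, so that $\rho_e<1$. We use induction on $e$. Let $S_0$, $n_0$ and $k_0$ be as in Proposition~\ref{prop:reduce}.

We first show that
\begin{equation}\label{eq:oddpart}
k_0\le\rho_en_0,\quad\text{with strict inequality if $n_0$ is odd.}
\end{equation}
This is clear for $n_0=0$. If $n_0$ is even and positive, then $S_0$ is $e$-null and has affine rank at least $k_0$, so Theorem~\ref{thm:null} applies. If $n_0$ is odd, then $S_0\cup\{0\}$ is $e$-null and has affine rank $k_0+1$. Hence $k_0\le\rho_e(n_0+1)-1<\rho_en_0$.

Now consider the code in Proposition~\ref{prop:reduce}(2). For $e=2$, we bound its dimension by its length and get $k-k_0\le\rho_2(n-n_0)$. Together with \eqref{eq:oddpart}, this proves the bound for $e=2$. For $e\ge3$, the induction hypothesis gives
\[
k-k_0\le\rho_{e-1}\,\frac{n-n_0}{2}=\frac{e+1}{2^{e+1}}\,(n-n_0).
\]
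Adding \eqref{eq:oddpart}, we obtain
\[
k\le\rho_en-\frac{n-n_0}{2^{e+1}}\le\rho_en .
\]

Suppose that $e\ge3$ and $k=\rho_en$. Then $n_0=n$, so the columns are distinct and nonzero, $k_0=k$, and $n$ is even by \eqref{eq:oddpart}. Thus $S_0$ is $e$-null and $D\subseteq C(S_0)$. By Theorem~\ref{thm:null}, we have $\dim C(S_0)\le\rho_en=k$, so $D=C(S_0)$. Theorem~\ref{thm:equality} shows that $D$ is a direct sum of codes $C(S_i)$, each equivalent to $\RM(1,e+1)$. Conversely, any such direct sum is $2^e$-divisible and has rate $\rho_e$.
\end{proof}

The condition $e\ge3$ in the equality statement is necessary, because every doubly even self-dual code attains the bound for $e=2$. The bound itself fails for $e=1$, as the even-weight codes of length greater than $4$ show.

\subsection{Results for Arbitrary Divisors}

\begin{corollary}[Maximum Rate for Every Divisor]\label{cor:all}
Let $\Delta=2^eb$, where $e\ge2$ and $b$ is odd. For every $n$,
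\[
(e+2)\Bigl\lfloor\frac{n}{2\Delta}\Bigr\rfloor\le k_2(n,\Delta)\le\frac{(e+2)\,n}{2\Delta}.
\]
In particular, $k_2(2\Delta t,\Delta)=(e+2)t$ for every $t\ge1$.
\end{corollary}

\begin{proof}
For the lower bound, take the direct sum of $\lfloor n/(2\Delta)\rfloor$ copies of the $b$-fold repetition of $\RM(1,e+1)$, and append zero coordinates. For the upper bound, Lemma~\ref{lem:odd} shows that a $\Delta$-divisible code of length $n$ comes from a code of the same dimension and of length at most $n/b$. The latter code is $2^e$-divisible because $b$ is odd, so Theorem~\ref{thm:codes} applies.
\end{proof}

\begin{corollary}[Triply Even Codes]\label{cor:triply}
A triply even code of length $n$ has dimension at most $5n/16$. For every $t\ge1$, the direct sum of $t$ copies of $\RM(1,4)$ is the only triply even code of length $16t$ and dimension $5t$, up to equivalence.
\end{corollary}

\begin{proof}
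Take $e=3$ in Theorem~\ref{thm:codes}.
\end{proof}

The case $t=3$ agrees with the classification in \cite{BM12}. Table~\ref{tab:bounds} compares the exact values with the upper bound in \eqref{eq:known}.

\begin{table}[htb]
\centering
\caption{Maximum dimension of $\Delta$-divisible binary codes of length $2\Delta t$.}\label{tab:bounds}
\begin{tabular}{cccc}
\hline
$\Delta$ & Length & Upper bound in \eqref{eq:known} & Exact value \\
\hline
$8$ & $16t$ & $8t$ & $5t$ \\
$16$ & $32t$ & $10t$ & $6t$ \\
$32$ & $64t$ & $12t$ & $7t$ \\
$2^e$, $e\ge2$ & $2^{e+1}t$ & $(2e+2)t$ & $(e+2)t$ \\
\hline
\end{tabular}
\end{table}

\section{Divisible Codes over Larger Fields}\label{sec:q}

\subsection{Fields of Characteristic $2$}

For $j\ge1$, let $R_q(j)=\sup_n k_q(n,q^j)/n$ be the supremum of the rates of $q^j$-divisible codes over $\F_q$. Ward's bound \cite{Ward92} gives $R_q(j)\le(j+1)/q^j$, and Theorem~\ref{thm:codes} gives $R_2(j)=(j+2)/2^{j+1}$ for $j\ge2$.

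\begin{proposition}\label{prop:q}
Let $q=2^f$ with $f\ge2$, and let $j\ge1$. Then
\[
\frac{(j+1)(q-1)}{q^{j+1}-1}\ \le\ R_q(j)\ \le\ \Bigl(j+1+\frac1f\Bigr)\frac{q-1}{q^{j+1}} .
\]
\end{proposition}

\begin{proof}
The $q$-ary simplex code of dimension $j+1$ has length $(q^{j+1}-1)/(q-1)$, and all of its nonzero weights equal $q^j$. This gives the lower bound.

Now let $D$ be a $q^j$-divisible code over $\F_q$ of length $n$ and dimension $k$. Fix an $\F_2$-linear isomorphism from $\F_q$ onto the binary simplex code of length $q-1$, whose nonzero words have weight $q/2$. Applying it to every coordinate of $D$ gives a binary code of length $(q-1)n$ and dimension $fk$. This code is $2^e$-divisible for $e=f(j+1)-1\ge3$. By Theorem~\ref{thm:codes},
\[
fk\le\frac{(f(j+1)+1)(q-1)\,n}{q^{j+1}} . \qedhere
\]
\end{proof}

The two bounds differ by a factor less than $1+1/(f(j+1))$. The upper bound improves on Ward's whenever $f(j+1)>q-1$.

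\subsection{Differences from the Binary Case}

Two steps in Section~\ref{sec:gram} use characteristic $2$ in an essential way.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{Squaring.} The containment in Lemma~\ref{lem:double} depends on $\one$, $c$ and $c^2$ all lying in $C_K$. For a code over $\F_p$, the Frobenius map supplies $c^p$ but not, in general, the intermediate powers.
\item \emph{One derivative.} The space $V_{2s}$ is a sum of two copies of $H_s$, so a single derivative controls their overlap in Lemma~\ref{lem:derivative}. The corresponding space in characteristic $p$ is a sum of $p$ copies.
\end{enumerate}
We make no claim for odd characteristic.

\section{Conclusion}\label{sec:conc}

The maximum rate of a $2^e$-divisible binary code is $(e+2)/2^{e+1}$ for every $e\ge2$. For $e\ge3$, only direct sums of copies of $\RM(1,e+1)$ attain it. The proof applies the rank bound for Gram matrices to liftings of the column set by powers of a generic codeword. It also bounds the affine rank of the support of any word of $\RM(m-e-1,m)$ in terms of its weight.

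Several questions remain. Corollary~\ref{cor:all} determines $k_2(n,\Delta)$ exactly when $2\Delta$ divides $n$, but for other lengths it leaves an additive gap of less than $e+2$. It would also be of interest to find the largest dimension of an indecomposable divisible code of given length, and to decide whether simplex codes attain $R_q(j)$ for $q\ge3$.

\end{document}
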